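# A Sharp Mesh Threshold for Spurious Stable States of Arbitrarily High-order Schemes for Allen–Cahn Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The only stable steady states of the Allen–Cahn equation on a cube of side $\ell$ are the two pure phases. We determine, with the sharp constant, when a discretization inherits this property. Let $\varepsilon$ be the interface width and $h\ll\varepsilon$ the mesh size. If $h\le(1-\delta)\pi^2\varepsilon^2/\ell$, every other discrete equilibrium obeying the maximum bound is unstable. If $h\ge(1+\delta)\pi^2\varepsilon^2/\ell$, there is an exponentially stable frozen interface, which obeys the maximum bound strictly. The threshold is the same in every dimension, for finite differences of every order, and for Gauss–Lobatto lumped mass elements of every degree. High-order time stepping with cut-off postprocessing does not change the stability of these equilibria. The proof rests on a Harnack inequality for non-monotone schemes and on an exponentially small lower bound for the energy barrier created by the mesh.

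## 1. Introduction

This paper asks how fine a mesh must be for a high-order scheme to have the correct stable states of the Allen–Cahn equation
$$
u_t=\Delta u+f(u)\ \text{ in }\Omega=(0,\ell)^d,\qquad \partial_{\mathbf n}u=0\ \text{ on }\partial\Omega,\qquad f(u)=\varepsilon^{-2}(u-u^3). \tag{1.1}
$$
Solutions preserve the bound $|u|\le1$ and dissipate the energy $\int_\Omega\frac12|\nabla u|^2+\frac1{4\varepsilon^2}(1-u^2)^2$. A third property describes where they end. The only stable steady states are $u\equiv\pm1$ [4, 19], and an open dense set of initial data is attracted to them [14].

Schemes are designed to keep the first two properties so that they can be trusted in long computations. The third property is much more delicate. A flat interface in the middle of $\Omega$ is unstable only through an eigenvalue of exponential order $e^{-\sqrt2\ell/\varepsilon}$ [3]. On meshes of size polynomial in $\varepsilon$, this is far below the truncation error of any method of finite order.

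### 1.1 Review of earlier work

For maximum bound preserving schemes of low order, see [7, 23]. Li, Yang and Zhou [18] reached arbitrary order by combining Gauss–Lobatto lumped mass elements with a nodal cut-off. Yang, Yuan and Zhou [24] extended this to single-step methods and proved the optimal error bound $O(\tau^k+h^{r+1})$. Their bound holds on bounded time intervals and does not identify the final state.

Elliott and Stuart [8] showed that insufficient resolution creates spurious steady states and misrepresents the stability of true ones. On lattices this is known as pinning [16]. The dynamics near a hyperbolic equilibrium is reproduced when $h$ is small compared with a power of the spectral gap [17], but here that requires exponentially small $h$. Upper bounds for the speed of discrete interfaces were proved in [9, 12].

The closest result is due to Cicalese, Melillo and Solombrino [5], for the three-point scheme in one dimension. They prove the continuum law of layer motion when $h/\varepsilon=o(\varepsilon^\alpha)$ and the smallest gap between layers is $O(\varepsilon\log(1/\varepsilon))$. They construct pinned states when $h/\varepsilon>3$. Small fixed ratios $h/\varepsilon$ and gaps of order one are left open there.

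The energy barrier that a fine mesh opposes to an interface is exponentially small; see [10, 15] for upper bounds in related problems. For three-point recurrences, lower bounds belong to the theory of separatrix splitting initiated by Lazutkin [1, 11, 13, 22]. Our equation (5.2) is a version of the Borel-transformed inner equation of that theory. The use of positivity to show that a splitting constant is nonzero also comes from there. We know of no such lower bound for finite elements of arbitrary degree.

### 1.2 Contributions and organization

We prove that spurious stable states appear at
$$
h=(1+o(1))\,\pi^2\varepsilon^2/\ell ,
$$
whatever the order and the dimension (Theorem 2.1). Thus no fixed number of cells per interface width is enough as $\varepsilon\to0$, while a polynomial mesh condition does suffice. Raising the order does not relax the condition. Since $h$ is the element size, elements of degree $r$ need asymptotically $r^d$ times as many unknowns as linear elements to satisfy it. The frozen states also attract the fully discrete cut-off schemes of [18, 24] (Theorem 2.2).

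Section 2 states the results. Section 3 develops a substitute for the Perron–Frobenius theorem, which is not available for high-order schemes. Sections 4 and 5 treat meshes below and above the threshold, and Section 6 treats time stepping. Appendix A shows that the splitting constant is nonzero for elements of degree at least three. The letters $C,c$ denote positive constants independent of $h$, $\tau$, $\varepsilon$ and $\ell$.

## 2. High-order schemes and main results

### 2.1 Spatial discretization

Let $X=\bigcup_{j=1}^r(x_j+\mathbb Z)$ with $0\le x_1<\dots<x_r<1$. Give the nodes in $x_j+\mathbb Z$ the weight $\omega(x)=\omega_j>0$, where $\sum_j\omega_j=1$. We consider operators
$$
A^1v(x)=\omega(x)^{-1}\sum_{y\in X}K(x,y)v(y)
$$
with the following properties.

**(A1)** $K$ is real, symmetric and of finite range, and $K(x+1,y+1)=K(x,y)$. The data $X,\omega,K$ are invariant under $x\mapsto-x$.

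**(A2)** $A^1p=-p''$ on $X$ for all polynomials $p$ of degree at most three.

**(A3)** $\sum_{x,y}K(x,y)v(x)v(y)\ge c\sum_x|v(x^+)-v(x)|^2$ for finitely supported $v$, where $x^+$ is the node following $x$.

There are two main examples.

* *Finite differences.* Here $r=1$, and $K$ is any symmetric consistent stencil whose symbol is positive on $(0,2\pi)$. This includes the central difference of order $2m$, whose symbol is $\sum_{n=1}^m2(2\sin\frac\theta2)^{2n}/\big(n^2\binom{2n}n\big)$.
* *Gauss–Lobatto elements of degree $r$*, as in [18, 24]. Here $X$ and $\omega$ are the quadrature nodes and weights, and $K$ is the stiffness matrix. For $r\ge2$, (A2) follows from the exactness of the rule in degree $2r-1$, together with the symmetry about each node when $r=2$. For $r=1$ the method is the three-point scheme.

Let $h=\ell/N$. On the grid $(hX)^d$ put $A=\sum_iA_i$, where $A_i$ acts as $h^{-2}A^1$ in the $i$th variable. The inner product $(\cdot,\cdot)$ and the norm $\|\cdot\|$ use the product of the weights $h\omega$. We impose the Neumann condition by taking grid functions that are even and $2\ell$-periodic in each variable. For Gauss–Lobatto elements in one dimension, $-A$ is the discrete Laplacian of [24].

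The semidiscrete equation $u'=-Au+f(u)$ is the gradient flow of
$$
E(u)=\tfrac12(Au,u)+\tfrac1{4\varepsilon^2}\|1-u^2\|^2 .
$$
An *equilibrium* is a solution of $Au=f(u)$. We call it *stable* if $H=A-f'(u)$ is positive definite, and *unstable* if $H$ has a negative eigenvalue.

**Theorem 2.1.** *Assume (A1)–(A3), and let $d\ge1$ and $0<\delta<1$. There is $\eta_0>0$, depending only on $d$, $\delta$ and the discretization, such that the following holds whenever $h\le\eta_0\varepsilon$.*

*(i) If $h\ell\le(1-\delta)\pi^2\varepsilon^2$, then every equilibrium with $|u|\le1$, other than $\pm1$, is unstable. If moreover $d\le3$, then all equilibria satisfy $|u|\le1$, and almost every semidiscrete trajectory converges to $1$ or $-1$.*

*(ii) Let the discretization be a finite difference scheme of any order or a Gauss–Lobatto method of any degree. If $h\ell\ge(1+\delta)\pi^2\varepsilon^2$, there is a stable equilibrium with*
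$$
|u|<1,\qquad \Big|u(x)-\tanh\frac{x_1-\ell/2}{\sqrt2\,\varepsilon}\Big|\le C\frac h\varepsilon\quad\text{at all nodes in }\overline\Omega .
$$

### 2.2 Time stepping with cut-off

The extrapolated cut-off schemes of [18] and [24, Sections 2–3] have the form
$$
\hat u^n=\sigma(\tau A)u^{n-1}+\tau\sum_{j=1}^kq_j(\tau A)f(u^{n-j}),\qquad u^n=\min(\max(\hat u^n,-1),1). \tag{2.1}
$$
We make the following assumption.

**(T)** The real functions $\sigma,q_j$ and $p:=\sum_jq_j$ satisfy $p(0)=1$ and, for $\lambda\ge0$,
$$
\sigma(\lambda)=1-\lambda p(\lambda),\qquad |q_j(\lambda)|\le\frac C{1+\lambda},\qquad 1-\sigma(\lambda)^2\ge\frac{c\lambda}{(1+\lambda)^2}.
$$

This holds for the exponential multistep methods of [18] and for the L-stable methods of [24]. It also holds for Gauss–Legendre methods, for which $\sigma(\lambda)=P(-\lambda)/P(\lambda)$ with a polynomial $P$ having positive coefficients.

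**Theorem 2.2.** *Assume (T). There is $\tau_0>0$, depending only on the time stepping method, such that the following holds for $\tau\le\tau_0\varepsilon^2$ and every $h$. Each equilibrium with $|u|<1$ is a fixed point of (2.1). This fixed point is exponentially stable if $u$ is stable, and it is unstable if $u$ is unstable.*

In particular, above the threshold an open set of starting values produces numerical solutions that obey the maximum bound and keep an interface forever.

**Remark 2.1.** The theorems concern the quartic potential, uniform tensor meshes and exact arithmetic, and $\eta_0$ is not explicit. We do not classify possible fixed points of (2.1) at which the cut-off is active. Nonlocal discretizations such as Fourier collocation are not covered. Neither are schemes that alter the potential in order to remove the barrier, such as [21].

## 3. Ground states of non-monotone schemes

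From now on we measure length in units of $\varepsilon$ and time in units of $\varepsilon^2$. Thus $f(u)=u-u^3$, the letters $h,\tau$ stand for $h/\varepsilon,\tau/\varepsilon^2$, and $\Omega=(0,L)^d$ with $L=\ell/\varepsilon$. The threshold becomes $hL=\pi^2$. We write
$$
\phi(x)=\tanh(x/\sqrt2),\qquad a=\pi/\sqrt2,
$$
so that the poles of $\phi$ nearest to the real axis are $\pm ia$. In Sections 3 and 4 we work with all $2L$-periodic grid functions, even or not.

Let $\nabla_iv$ be the difference of $v$ between consecutive nodes in direction $i$, divided by $h$. Let $D_iv(x)=(v(x+he_i)-v(x))/h$. The operator $D_i$ commutes with $A$ and $\nabla_i$, and $D_iv$ is a sum of $r$ values of $\nabla_iv$.

In one dimension, writing $K(x,y)$ for $K(x/h,y/h)$, we have
$$
(Av,z)=-\frac1{2h}\sum_{x,y}K(x,y)(v(x)-v(y))(z(x)-z(y)), \tag{3.1}
$$
$$
(Av,g^2v)=(A(gv),gv)+\frac1{2h}\sum_{x,y}K(x,y)(g(x)-g(y))^2v(x)v(y). \tag{3.2}
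$$
By (3.1), $(Av,v)=\mathcal B(\nabla v)$ for a bounded quadratic form $\mathcal B$ of finite range. By (A3), $\mathcal B(z)\ge c\|z\|^2$ for finitely supported $z$ with zero sum. These sequences are dense in $\ell^2$, so the inequality holds on $\ell^2$. Truncating over many periods extends it to periodic $z$. In $d$ dimensions these facts apply along each grid line.

**Lemma 3.1.** *For $\beta\ge0$, $h\le1$ and bounded $v$,*
$$
|\nabla_iv(x)|\le C_\beta\sup_ye^{-\beta|x-y|_1}\big(|v(y)|+|Av(y)|\big).
$$

*Proof.* We have $v=e^{-A}v+\int_0^1e^{-tA}Av\,dt$ and $e^{-tA}=\prod_ie^{-tA_i}$. It therefore suffices to prove, in one dimension and for $0<t\le1$, that
$$
|e^{-tA}v(x)|+t^{1/2}|\nabla e^{-tA}v(x)|\le CM,\qquad M:=\sup_ye^{-\beta|x-y|}|v(y)|. \tag{3.3}
$$
For $t\le h^2$ this follows from the exponential series.

For $t\ge h^2$ we use the method of Davies [6]. Put $\gamma=(\beta+1)t^{-1/2}$ and $g(y)=e^{-\gamma|x-y|}$. Since $h\gamma\le\beta+1$, (3.1) gives
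$$
|(gAg^{-1}v-Av,z)|\le C\big(\gamma\|\nabla v\|\|z\|+\gamma\|v\|\|\nabla z\|+\gamma^2\|v\|\|z\|\big).
$$
Hence $gAg^{-1}+C\gamma^2$ is given by a uniformly sectorial coercive form. The usual analytic semigroup estimates yield
$$
\|ge^{-tA}v\|+t^{1/2}\|g\nabla e^{-tA}v\|\le C\|gv\|\le Ct^{1/4}M .
$$
Applying them twice with time $t/2$ gives $t\|gD\nabla e^{-tA}v\|\le C\|gv\|$. Now (3.3) follows from the Sobolev inequality $|z(x)|^2\le C(t^{-1/2}\|gz\|^2+t^{1/2}\|gDz\|^2)$. ∎

We shall use the following *compactness* property. Suppose that $h_n\to0$ and $|v_n|+|Av_n|\le Ce^{\beta|x|}$. By Lemma 3.1, a subsequence converges locally uniformly to a continuous function $v$. Moreover $Av_n\to-\Delta v$ in distributions, because (A2) gives $A\zeta=-\Delta\zeta+O(h^2)$ for test functions $\zeta$.

**Lemma 3.2.** *Let $V$ be periodic with $|V|\le B$, and let $h$ be small depending on $B$ but not on $L$. Then the lowest eigenvalue $\lambda$ of $A+V$ is simple, it has a positive eigenfunction $\psi$, and:*

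*(a) $\psi(y)\le C\psi(x)$ for $|x-y|\le1$;*

*(b) $((A+V-\lambda)v,v)\ge c\sum_i\|\psi\nabla_i(v/\psi)\|^2$ for all periodic $v$;*

*(c) if $V-\lambda\le2$, $\mu>\sqrt2$, and $h$ is also small depending on $\mu$, then $\psi(y)\ge ce^{-\mu|x-y|}\psi(x)$ along every grid line.*

*Proof.* Let $C_H$ be the classical Harnack constant, for points at distance at most one, for positive functions on $\mathbb R^d$ with $|\Delta\Psi|\le2B\Psi$. Let $I$ be the set of $t\in[0,1]$ for which $A+tV$ has a positive eigenfunction satisfying (a) with constant $2C_H$. This set is closed and contains $0$.

Let $t\in I$, with eigenpair $(\lambda,\psi)$. Testing the eigenvalue equation with $1$ gives $|\lambda|\le B$. Lemma 3.1, with large $\beta$, then gives $|\nabla_i\psi|\le C\psi$. For $v=\psi\eta$, the quantity $((A+tV-\lambda)v,v)$ is the weighted sum, over all grid lines, of
$$
-\frac1{2h}\sum_{x,y}K(x,y)\psi(x)\psi(y)(\eta(x)-\eta(y))^2=\mathcal B(\psi\nabla\eta)+O(h)\|\psi\nabla\eta\|^2 .
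$$
This proves (b) for $A+tV$. In particular $\lambda$ is the lowest eigenvalue and is simple.

For small $h$, (a) in fact holds with constant $\frac32C_H$. Otherwise normalized translates of such eigenfunctions would converge, by compactness, to a function violating the definition of $C_H$. A simple eigenvector depends continuously on $t$, so $I$ is open. Hence $1\in I$.

For (c), fix $\mu'\in(\sqrt2,\mu)$. Every limit $\Psi$ of normalized translates of $\psi$ satisfies $\Delta\Psi\le2\Psi$. The function $e^{-\mu'|y|}$ satisfies the opposite inequality outside a fixed ball. Comparison and Harnack's inequality give $\Psi(y)\ge ce^{-\mu'|y|}\Psi(0)$. By compactness, there is a fixed large $R$ such that $\psi(y)\ge e^{-\mu|x-y|}\psi(x)$ for $R\le|x-y|\le3R$ and small $h$. Chaining this inequality and using (a) proves (c). ∎

**Lemma 3.3.** *There is $h_1>0$ such that every equilibrium $u\not\equiv\pm1$ with $h\max(1,\|u\|_\infty)\le h_1$ satisfies $|u|<1$. If $d\le3$ and $h$ is small, the condition on $\|u\|_\infty$ holds for every equilibrium.*

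*Proof.* We have $(A+V)(1-u)=0$ with $V=u+u^2$, so the lowest eigenvalue $\lambda$ of $A+V$ is nonpositive. Dilating the grid by $\max(1,\|u\|_\infty)$ makes the potential at most $2$ in modulus. Lemma 3.2 therefore provides a simple positive ground state $\psi$.

Testing its equation with $1$ gives $(u+u^2,\psi)=\lambda(1,\psi)\le0$. Hence $(1-u,\psi)>0$. Since $1-u$ is an eigenfunction, it must be a positive multiple of $\psi$. The same argument applies to $-u$.

For the last claim, test $Au+u^3=u$ over the infinite grid with $g^2u$, where $g=e^{-|x-x_0|}$. By (3.2), $(g^2,u^4)\le C(g^2,u^2)$, and hence $(g^2,u^4)\le C$. Thus $\|u\|_\infty\le Ch^{-d/4}$. ∎

## 4. Instability below the threshold

As in [4, 19], we test the Hessian with a derivative of $u$. Aliasing gives an upper bound for the result, and Lemma 3.2 gives a lower bound.

A periodic grid function consists of $r^d$ functions on translates of $h\mathbb Z^d$. Each has normalized Fourier coefficients $\hat u(\xi)$, with $\xi\in(-\pi/h,\pi/h]^d$. Let $\partial_i$ be the multiplier $i\xi_i$, redefined as $0$ at $\xi_i=\pi/h$. It is real and skew-adjoint, and it commutes with $A$.

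Take a smooth partition of unity on the frequency torus, formed by translates of one bump. Its centres $k$ lie on a cubic lattice of spacing $(2\pi/h)/\lfloor2\pi/h\rfloor$. Denote the corresponding multipliers by $\Box_k$, and put
$$
|||u|||_b=\sum_ke^{b|k|}\|\Box_ku\|_\infty,\qquad0\le b\le a,
$$
where $|k|$ is the distance to $0$ on the torus. This is a weighted lattice version of the algebra norm of [20]. The $\Box_k$ are uniformly bounded on $\ell^\infty$, and $\Box_k(\Box_lv\,\Box_mz)=0$ unless $|k-l-m|\le C$. Hence $|||vz|||_b\le C|||v|||_b|||z|||_b$.

**Lemma 4.1.** *If $u$ is an equilibrium, $hL\le\pi^2$ and $|||u|||_b\le C$, then*
$$
|(H\partial_iu,\partial_iu)|\le h^{-C}e^{-2\pi b/h}.
$$

*Proof.* Since $E'(u)=0$, the quantity $(H\partial_iu,\partial_iu)$ is the second derivative of $E(e^{s\partial_i}u)$ at $s=0$. The quadratic terms of $E$ do not depend on $s$.

The quartic term is a sum of at most $h^{-C}$ products $\prod_{n=1}^4\hat u(\xi^n)$ with $\sum_n\xi^n\in\frac{2\pi}h\mathbb Z^d$. Such a product depends on $s$ only if $\sum_n\xi_i^n\ne0$ or some $\xi^n_i$ equals $\pi/h$. In both cases $\sum_n|\xi^n|\ge2\pi/h$. Finally, $|\hat u(\xi)|\le Ce^{-b|\xi|}$. ∎

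**Lemma 4.2.** *Equilibria with $|u|\le1$ satisfy $|||u|||_0\le C_0$. For each $B$ there is $R=R(B)$ such that, for these equilibria and $0\le b\le a$,*
$$
\sum_{|k|\le R}e^{b|k|}\|\Box_ku\|_\infty\le B\quad\Longrightarrow\quad|||u|||_b\le B+1 .
$$

*Proof.* Apply Lemma 3.1 inductively to $AD^\alpha u=D^\alpha(u-u^3)$. It shows that every $D^\alpha u$ is bounded. For large $|k|$, division by the symbol of a suitable $D_i$ gives
$$
\|\Box_kv\|_\infty\le C|k|^{-1}\max_i\|D_i\Box_kv\|_\infty .
$$
Therefore $\|\Box_ku\|_\infty\le C(1+|k|)^{-d-1}$, which proves the first claim.

The same inequality and Lemma 3.1, applied to $\Box_ku$, give $\|\Box_ku\|_\infty\le C|k|^{-1}\|\Box_k(u^3)\|_\infty$ for large $|k|$. Let $t(b')$ be the part of $|||u|||_{b'}$ with $|k|>R$. Then $t(0)\le C/R$ and
$$
t(b')\le CR^{-1}(B+t(b'))^3\qquad(0\le b'\le b).
$$
For large $R$, continuity in $b'$ gives $t(b)<1$. ∎

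*Proof of Theorem 2.1(i).* Suppose that the first assertion fails. Then there is a sequence of equilibria $u\not\equiv\pm1$, none of them unstable, with $|u|\le1$, $h\to0$ and $hL\le(1-\delta)\pi^2$. Let $(\lambda,\psi)$ be the periodic ground state of $H=A+3u^2-1$. Since it is simple, $\psi$ is even. Hence $\lambda\ge0$.

*Step 1: local limits are planar.* Apply Lemma 4.2 with $B=eC_0$ and $b_0=1/R(B)$. It gives $|||u|||_{b_0}\le C$. By Lemmas 4.1 and 3.2(b),
$$
|\psi\nabla_j(\partial_iu/\psi)|\le e^{-c/h}\quad\text{everywhere}. \tag{4.1}
$$
Let $U$ and $\Psi>0$ be locally uniform limits of lattice translates of $u$ and of the correspondingly normalized $\psi$. The norm of $\partial_i\Box_k$ on periodic $\ell^\infty$ is at most $C(1+|k|)$ for $|k|\le1/h$, and at most $h^{-C}$ otherwise. Hence the translates of $\partial_iu$ converge locally uniformly to $\partial U/\partial x_i$.

By (4.1), each quotient $(\partial U/\partial x_i)/\Psi$ is constant. As in [2], it follows that $U$ is constant or a strictly monotone function of one linear coordinate. Since $-\Delta U=U-U^3$, we obtain
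$$
U\in\{0,\pm1\}\quad\text{or}\quad U(x)=\phi(e\cdot x+s),\quad|e|=1. \tag{4.2}
$$

*Step 2: the upper bound.* Fix $b<b'<a$. The functions (4.2) are analytic and uniformly bounded in the tube $|\operatorname{Im}x|\le b'$. By a contour shift, their frequency pieces near $k$ are $O(e^{-b'|k|})$. Compactness gives $\limsup\|\Box_ku\|_\infty\le Ce^{-b'|k|}$ for each fixed index $k$.

Thus there is $B$ such that, for every fixed $R$, the hypothesis of Lemma 4.2 eventually holds. It follows that $|||u|||_b\le C$, and Lemma 4.1 gives
$$
(H\partial_iu,\partial_iu)\le h^{-C}e^{-2\pi b/h}. \tag{4.3}
$$

*Step 3: the lower bound.* Suppose that all local limits were constant. Then $u$ would eventually be uniformly close to one of $0,\pm1$. Near $0$ we would have $(H1,1)<0$. Near $\pm1$, the relations $(u-u^3,1)=0$ and $|u|\le1$ would force $u\equiv\pm1$. So, along a subsequence, there are $i$ and a node $x$ with $|\partial_iu(x)|\ge c$.

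The values of $\partial_iu$ on the closed lattice line $x+h\mathbb Ze_i$ sum to zero. At some point $y$ of this line, $\partial_iu$ therefore has the opposite sign and modulus at least $ch/L\ge ch^2$. With $\psi_*=\min(\psi(x),\psi(y))$, the values of $\partial_iu/\psi$ at $x$ and $y$ differ by at least $ch^2/\psi_*$.

Every node on the shorter arc from $x$ to $y$ is within $L/2$ of one of these points. Since $3u^2-1-\lambda\le2$, Lemma 3.2(c) gives $\psi\ge ce^{-\mu L/2}\psi_*$ on that arc. On one of its edges, therefore, $|\psi\nabla_i(\partial_iu/\psi)|\ge h^Ce^{-\mu L/2}$. Lemma 3.2(b) yields
$$
(H\partial_iu,\partial_iu)\ge h^Ce^{-\mu L}\ge h^Ce^{-(1-\delta)\mu\pi^2/h}.
$$
Since $2\pi a=\sqrt2\pi^2$, this contradicts (4.3) when $\mu$ is close to $\sqrt2$ and $b$ is close to $a$.

*Step 4: generic convergence.* Let $d\le3$. By Lemma 3.3, all equilibria satisfy $|u|\le1$. Their number is finite, because the equations $u^3=u-Au$ reduce every polynomial in the nodal values to one of degree at most two in each value. Each trajectory of the coercive gradient flow thus converges to an equilibrium. By the centre-stable manifold theorem, each unstable equilibrium attracts only a null set. ∎

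## 5. Frozen interfaces above the threshold

Until the last step of this section, $d=1$. Products in $\mathbb C^r$ are taken componentwise, $|\cdot|$ is the maximum norm, and $\mathbf 1=(1,\dots,1)$. The Fourier transform is $\hat v(\xi)=\int e^{-i\xi x}v\,dx$.

### 5.1 The splitting constant

Identify $\gamma\in\mathbb C^r$ with a $1$-periodic function on $X$. Define the symbol $S$ by
$$
A^1(e^{i\theta x}\gamma)=e^{i\theta x}S(\theta)\gamma .
$$
It is self-adjoint for the weights $\omega_j$. By (A3), it is positive definite for $0<|\theta|<2\pi$, and $\ker S(0)=\mathbb C\mathbf 1$. Put $P\gamma=(\sum_j\omega_j\gamma_j)\mathbf 1$. From (A2) and perturbation of the simple eigenvalue we obtain
$$
S(\theta)\mathbf 1=\theta^2\mathbf 1+O(\theta^4),\qquad\theta^2S(\theta)^{-1}=P+O(\theta),\qquad0<|\theta|\le\tfrac{3\pi}2. \tag{5.1}
$$

For a function on the half-line, let $\Gamma^{*3}(\theta)$ be the integral of $\Gamma(\theta_1)\Gamma(\theta_2)\Gamma(\theta_3)\,d\theta_1d\theta_2$ over $\theta_1+\theta_2+\theta_3=\theta$, $\theta_n\ge0$. Consider
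$$
S(\theta)\Gamma(\theta)=2\Gamma^{*3}(\theta),\qquad\Gamma(\theta)=\mathbf 1+O(\theta^2). \tag{5.2}
$$
On a short interval, the map $\Gamma\mapsto2S^{-1}\Gamma^{*3}$ is a contraction on a ball for the norm $\sup|\Gamma-\mathbf 1|/\theta^2$. This follows from (5.1) and $6\int_0^1(1-t)t^2dt=\frac12$. Once $\Gamma$ is known on $[0,\theta_1]$, equation (5.2) is a *linear* Volterra equation on $[\theta_1,2\theta_1]$. Successive approximation on finitely many intervals thus gives a continuous solution on $[0,3\pi/2]$. Define
$$
\Theta=\sum_{j=1}^r\omega_je^{2\pi ix_j}\int_{\substack{\theta_1+\dots+\theta_4=2\pi\\0\le\theta_n\le\pi}}\ \prod_{n=1}^4\Gamma_j(\theta_n)\,d\theta_1d\theta_2d\theta_3 . \tag{5.3}
$$

**Proposition 5.1.** *$\Theta\ne0$ for every finite difference scheme and for Gauss–Lobatto elements of every degree.*

*Proof.* If $r=1$, then $S>0$. By (5.2), the real function $\Gamma$ can have no first zero. Hence $\Gamma>0$ and $\Theta\ne0$.

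For quadratic elements, $(x_1,x_2)=(0,\frac12)$ and $(\omega_1,\omega_2)=(\frac13,\frac23)$. For $0<\theta\le\pi$ and $t=\cos(\theta/2)\in[0,1)$,
$$
S(\theta)^{-1}=\frac1{96(1-t^2)}\begin{pmatrix}8&16t\\8t&12+4t^2\end{pmatrix}.
$$
Applied to $\gamma$, the second row minus the first is a positive multiple of $(3-t)\gamma_2-2\gamma_1$. So $S^{-1}$ preserves the cone $0\le\gamma_1\le\gamma_2$. Convolution preserves it too, and successive approximation gives $0\le\Gamma_1\le\Gamma_2$ on $[0,\pi]$. As before, $\Gamma_2$ has no first zero. Since the coefficients in (5.3) are $\frac13$ and $-\frac23$, we get $\Theta<0$.

Degrees $r\ge3$ are treated in Appendix A. ∎

### 5.2 A band-limited interface

Fix $\theta_*\in(\pi,3\pi/2)$, and put $\Xi=\theta_*/h$, $\mathbb A(\xi)=h^{-2}S(h\xi)$ and $c_0=2\sqrt2\pi$. We use the transforms
$$
\hat\phi(\xi)=\frac{-ic_0}{2\sinh a\xi},\qquad\widehat{1-\phi^2}(\xi)=\frac{2\pi\xi}{\sinh a\xi}=4\pi|\xi|e^{-a|\xi|}+O(e^{-2a|\xi|}).
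$$
Using a smooth frequency cut-off, write $\phi=\phi_0+\phi_1$. Here $\phi_0$ is bounded with spectrum in $[-1,1]$, and $\hat\phi_1=-ic_0\operatorname{sgn}(\xi)e^{-a|\xi|}+O(e^{-2a|\xi|})$.

**Lemma 5.2.** *For small $h$ there is $U=\phi\mathbf 1+Y$, with $Y\in H^1(\mathbb R;\mathbb R^r)$ and $\|Y\|_{H^1}\le Ch^2$, such that*
$$
\mathbb A\hat U+\widehat{U^3-U}=0\quad(|\xi|\le\Xi),\qquad\hat U=0\quad(|\xi|>\Xi), \tag{5.4}
$$
$$
\hat Y(\xi)=-ic_0e^{-a\xi}\big(\Gamma(h\xi)-\mathbf 1+O(h^{1/2})\big)\quad\text{uniformly for }0<\xi\le\Xi . \tag{5.5}
$$

*Proof. Step 1: existence.* Put $\mathcal N(Y)=(3\phi^2-1)Y+3\phi Y^2+Y^3$. For $|\xi|\le\Xi$, the equation reads
$$
\mathbb A\hat Y=-(\mathbb A-\xi^2)\mathbf 1\hat\phi-\widehat{\mathcal N(Y)}. \tag{5.6}
$$
Thus (5.4) has the form
$$
Y=Y_0+G_h\big(3(1-\phi^2)Y-3\phi Y^2-Y^3\big),
$$
where $\|Y_0\|_{H^1}=O(h^2)$ and $G_h$ is the multiplier $1_{|\xi|\le\Xi}(\mathbb A+2)^{-1}$. By (5.1), $G_h\to P(2-\partial_x^2)^{-1}$ in operator norm.

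We work in the invariant subspace $Y_{j^*}(-x)=-Y_j(x)$, where $x_{j^*}\equiv-x_j$ modulo $1$. The limiting linear operator is the identity minus a compact operator. Its kernel in the full space is spanned by the even function $\phi'\mathbf 1$, so it is invertible on the subspace. The contraction principle gives $Y$ with $\|Y\|_{H^1}\le Ch^2$. The argument of $G_h$ is $O(h^2)$ in $L^1$, so also $|\hat Y|\le Ch^2$.

*Step 2: the nonlinear term.* Let $R,\Lambda,M\ge1$ be parameters, and put
$$
m(\xi)=Mh^2(1+\xi)^{3/2}e^{\Lambda h\xi}.
$$
We take $h$ small depending on these parameters. The constants $C$ below do not depend on them.

Let $\mathcal K$ be the set of real $Z\in H^1$ such that $\hat Z=\hat Y$ outside $R<|\xi|\le\Xi$ and, writing $\hat Z(\xi)=-ic_0e^{-a\xi}z(\xi)$ for $\xi>0$,
$$
|\mathbf 1+z(\xi)-\Gamma(h\xi)|\le m(\xi)\quad\text{on }(0,\Xi].
$$
This set is closed and lies in the unit ball of $H^1$. By Step 1 it is nonempty if $M\ge M(R)$. Its elements satisfy
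$$
|z(\xi)|\le n(\xi):=C\min(1,h^2(1+\xi)^2)+m(\min(\xi,\Xi)).
$$
The function $n$ is bounded and nondecreasing, and $n(\xi+\eta)\le Ce^{a\eta}n(\xi)$ for $\eta\ge0$.

Suppose that $\xi_1+\dots+\xi_p=\xi\ge1$ and that the negative $\xi_i$ sum to $-\eta$. Then $\sum|\xi_i|=\xi+2\eta$ and $|\xi_i|\le\xi+\eta$. For a convolution of $p\ge2$ functions bounded by $Ce^{-a|\xi|}$, this gives the following rules.

* The region where some argument is negative contributes $O(\xi^{p-2}e^{-a\xi})$.
* The whole convolution obeys this bound if one factor is $O(e^{-2a|\xi|})$.
* The same is true if $p\ge3$ and one factor is replaced by the transform of a power of $\phi_0$. To see this, split the other functions into unit frequency intervals and bound each product in $L^1$.
* If one factor is $\hat Z$, each of these bounds gains a factor $n(\xi)$.

Apply the rules to
$$
\mathcal N(Z)=2Z-3(1-\phi^2)Z+3\phi_0Z^2+3\phi_1Z^2+Z^3,
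$$
counting $1-\phi^2$ as two factors. Since $(-ic_0/2\pi)^2=-2$, we obtain for $\xi\ge1$
$$
\widehat{\mathcal N(Z)}(\xi)=-ic_0e^{-a\xi}\big[\xi^2\mathbf 1-2(\mathbf 1+z)^{*3}(\xi)+O(\xi n(\xi))\big]. \tag{5.7}
$$

*Step 3: invariance.* Define $TZ$ as follows. On $R<|\xi|\le\Xi$, its transform solves (5.6) with $\mathcal N(Z)$ on the right. Elsewhere it equals $\hat Y$. On the unit ball of $H^1$, the map $T$ has Lipschitz constant at most $CR^{-2}$, and $TY=Y$.

Let $\tilde z$ correspond to $TZ$, where $Z\in\mathcal K$. By (5.7),
$$
\mathbb A(\mathbf 1+\tilde z)=2(\mathbf 1+z)^{*3}+O(\xi n(\xi))\qquad(R<\xi\le\Xi).
$$
The function $\Gamma(h\,\cdot)$ satisfies this equation without the error term. Subtract the two equations, use (5.1), and put $\theta=h\xi$. Then $|\mathbf 1+\tilde z(\xi)-\Gamma(\theta)|$ is at most
$$
m(\xi)\Big[(1+C\theta+o(1))\,6\int_0^1(1-t)\Big(t+\frac1R\Big)^{3/2}e^{-\Lambda\theta(1-t)}dt+\frac CR\Big]+Ch^2\xi .
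$$
We have $6\int_0^1(1-t)t^{3/2}dt=24/35$. For large $R$, the bracket is therefore at most $0.9$ when $\theta$ is small. A large $\Lambda$ achieves the same for the remaining $\theta\le\theta_*$. Finally choose $M$ so large that $Ch^2\xi\le0.1\,m(\xi)$.

Then $T\mathcal K\subset\mathcal K$, and so $Y=\lim T^nZ\in\mathcal K$. Since $m(\Xi)=O(h^{1/2})$, this proves (5.5). ∎

### 5.3 The energy barrier

For $s\in\mathbb R$, define $v_s(x)=U_j(x-s)$ at the nodes $x\in h(x_j+\mathbb Z)$. Let $W(s)$ be the energy of $v_s$ on the infinite grid.

**Proposition 5.3.** *We have $\|Av_s+v_s^3-v_s\|\le h^{-C}e^{-a\theta_*/h}$ and*
$$
W(s)=W_0+2\operatorname{Re}\big(W_1e^{-2\pi is/h}+W_2e^{-4\pi is/h}\big),
$$
$$
W_1=2\pi h^{-3}e^{-2\pi a/h}\big(\Theta+O(\theta_*-\pi)+o(1)\big),\qquad W_2=O(h^{-3}e^{-4\pi a/h}).
$$
*The constant in $O(\theta_*-\pi)$ does not depend on $\theta_*$.*

*Proof.* By (5.4), the residual consists of samples of the function with transform $1_{|\xi|>\Xi}\widehat{U^3-U}$. By (5.7), this transform is $O(\xi^2e^{-a|\xi|})$. The norm of the samples is bounded by a constant times the $H^1$ norm, which gives the first claim.

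Write $U_x=U_j$ for $x\in x_j+\mathbb Z$. Then $W(s)=h\sum_ne(nh-s)$, where
$$
e(z)=-\frac1{4h^2}\sum_{j}\sum_{y\in X}K(x_j,y)\big(U_j(z+hx_j)-U_y(z+hy)\big)^2+\frac14\sum_j\omega_j\big(1-U_j(z+hx_j)^2\big)^2 .
$$
The function $e$ is integrable and has spectrum in $[-4\Xi,4\Xi]\subset(-6\pi/h,6\pi/h)$. Poisson summation gives the stated form of $W$, with $W_m=\hat e(2\pi m/h)$.

At $\xi=2\pi/h$, the transform of each square in the first sum is an integral over an interval of length $2(\theta_*-\pi)/h$. Its integrand is $O(e^{-2\pi a/h})$. This produces the term $O(\theta_*-\pi)$.

In the second sum write $U_j=\phi_0+(\phi_1+Y_j)$. By the rules of Step 2, the transform at $\xi=2\pi/h$ is determined, up to $O(h^{-2}e^{-2\pi a/h})$, by $\frac14(\phi_1+Y_j)^4$ with all four frequencies positive. Now use (5.5) and $c_0^4/(4(2\pi)^3)=2\pi$. We obtain (5.3) with the constraint $\theta_n\le\theta_*$, which differs from $\Theta$ by $O(\theta_*-\pi)$. The same estimates bound $W_2$. ∎

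### 5.4 Proof of Theorem 2.1(ii)

By Propositions 5.1 and 5.3, we can fix $\theta_*>\pi$ such that $|W_1|\ge ch^{-3}e^{-2\pi a/h}$ for small $h$. Fix $\mu<\sqrt2$ with $(1+\delta)\mu>\sqrt2$. Both $a\theta_*$ and $\mu hL/2$ then exceed $\pi a$ by a fixed amount. Hence there is $\gamma>0$ such that, for every fixed $C$ and small $h$,
$$
h^{-C}\big(e^{-a\theta_*/h}+e^{-\mu L/2}\big)\le\varrho:=e^{-(\pi a+\gamma)/h}. \tag{5.8}
$$
Thus $\varrho^2$ is exponentially smaller than the barrier $|W_1|$. Let $s$ range over $J=[L/2-h,L/2+h]$.

*Step 1: the tails.* The function $w=1-v_s$ satisfies $Aw+v_s(1+v_s)w=-\mathcal R$, where $\mathcal R$ is the residual of $v_s$. For a fixed large $R$ we have $v_s(1+v_s)\ge\mu^2+c$ on $x\ge L/2+R$. Choose a smooth $g$ with $0\le g\le Ce^{\mu L/2}$ such that:

* $g=0$ for $x\le L/2+R$;
* $|g'|\le\mu g$ and $|g''|\le Cg$ for $x\ge L/2+R+1$, with $g,g'$ uniformly bounded before that point;
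* $g$ is a constant at least $ce^{\mu L/2}$ for $x\ge L-2$.

Test the equation with $g^2w$ and use (3.2). By (A2), $\frac1{2h}\sum_yK(x,y)(x-y)^2=-h\omega(x)$. The last term of (3.2) is therefore at least
$$
-\mu^2\|gw\|^2-Ch\big(\|gw\|^2+\|\nabla(gw)\|^2\big)-C .
$$
It follows that $\|gw\|\le C+C\|g\mathcal R\|$. So the norm of $1-v_s$ on $x\ge L-2$ is at most $Ce^{-\mu L/2}+C\|\mathcal R\|$. The left tail is treated in the same way.

Take a smooth cut-off $\zeta$ that equals $1$ on $[2,L-2]$ and vanishes outside $[1,L-1]$. Put
$$
\tilde v_s=\zeta v_s+(1-\zeta)\operatorname{sgn}(x-L/2).
$$
This function equals $\mp1$ near the two endpoints. Its energy and residual for the Neumann problem therefore equal those on the infinite grid. By (5.8),
$$
\|E'(\tilde v_s)\|\le C\varrho,\qquad E(\tilde v_s)=W(s)+O(\varrho^2). \tag{5.9}
$$

*Step 2: coercivity.* Put $\bar\phi=\phi(\cdot-L/2)$ and $\|z\|_1^2=(Az,z)+2\|z\|^2$. This norm controls $\|z\|_\infty$. We claim that, for small $h$,
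$$
((A+3\bar\phi^2-1)z,z)\ge c\|z\|_1^2\qquad\text{if }(z,\bar\phi')=0 . \tag{5.10}
$$
Otherwise there is a sequence of such $z$, with $h\to0$ and $L\to\infty$, for which $\|z\|_1=1$ and $3((1-\bar\phi^2)z,z)\ge1-o(1)$. The recentred piecewise linear interpolants have a locally uniform limit $Z\in H^1(\mathbb R)$, orthogonal to $\phi'$. Apply $(Az,z)\ge2(z,A\chi)-(A\chi,\chi)$ to test functions $\chi$. In the limit we obtain
$$
\int Z'^2+2Z^2\le1\le3\int(1-\phi^2)Z^2 .
$$
This is impossible, because $\phi'>0$ spans the ground state of $-\partial_x^2+3\phi^2-1$, with eigenvalue $0$.

*Step 3: reduction to one variable.* We have $\|\tilde v_s-\bar\phi\|_\infty=O(h)$. By (5.9), (5.10) and the implicit function theorem, the functional $z\mapsto E(\tilde v_s+z)$ on $\{\bar\phi'\}^\perp$ has a nondegenerate local minimizer $z(s)$, with $\|z(s)\|_1\le C\varrho$. The reduced energy $\mathcal E(s)=E(\tilde v_s+z(s))$ satisfies $\mathcal E-W=O(\varrho^2)$ on $J$.

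Each $s$-derivative of $\tilde v_s$ is bounded in $\|\cdot\|_1$ by a power of $1/h$. By implicit differentiation, so are those of $z$, and hence each derivative of $\mathcal E-W$ is bounded by a power of $1/h$. Interpolation between the derivatives of orders $0$ and $m$ gives
$$
\|\mathcal E-W\|_{C^2(J)}\le h^{-C_m}\varrho^{2-4/m}=o(e^{-2\pi a/h})
$$
for a fixed large $m$.

The first harmonic of $W$ therefore dominates, and $\mathcal E$ has a critical point $s\in J$ with $\mathcal E''(s)>0$. Since $(\partial_s\tilde v_s,\bar\phi')\to-\int\phi'^2\ne0$, the pair $(s,z)$ is a local coordinate system. Thus $u=\tilde v_s+z(s)$ is an equilibrium. Its Hessian is positive definite, because the $z$-block is positive definite and its Schur complement is $\mathcal E''(s)$.

Finally, $\|u-\bar\phi\|_\infty=O(h)$, and Lemma 3.3 gives $|u|<1$. For $d>1$, regard $u$ as a function of $x_1$. This adds the nonnegative operators $A_2,\dots,A_d$ to the Hessian, which stays positive definite. ∎

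**Remark 5.1.** The ground state of the frozen interface is positive, so by Lemma 3.2 the interface remains stable after repeated reflection. In the original variables, coarsening can therefore stop at stripes of width about $\pi^2\varepsilon^2/h$. Section 4 uses no symmetry once $\lambda\ge0$ is known. Hence Theorem 2.1 also holds, with the same conditions on $h\ell$, on the periodic cube of side $2\ell$.

## 6. Fully discrete cut-off schemes

*Proof of Theorem 2.2.* Write $\sigma,p,q_j$ for these functions evaluated at $\tau A$. By (T), $p$ is positive definite and $\sigma=I-\tau pA$. Hence an equilibrium $u$ with $|u|<1$ is a fixed point of (2.1), and the cut-off is inactive near it.

Put $B=1-3u^2$, so that $|B|\le2$ and $H=A-B$. A number $\zeta$ with $|\zeta|\ge1$ is an eigenvalue of the linearized recursion exactly when
$$
\zeta v=\sigma v+\tau\sum_j\zeta^{1-j}q_jBv\quad\text{for some }v\ne0 .
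$$
Multiplication by $p^{-1}$ turns this into
$$
\big[(\zeta-1)T(\zeta)+\tfrac12(\zeta+1)\tau H\big]v=0, \tag{6.1}
$$
where
$$
T(\zeta)=\tfrac12p^{-1}(I+\sigma)+\tfrac12\tau B-\tau\sum_j\frac{\zeta^{1-j}-1}{\zeta-1}\,p^{-1}q_jB .
$$
The coefficients in the last sum are polynomials in $1/\zeta$.

Put $G=p^{-1}(I+\tau A)^{-1}$. Assumption (T) gives $G\ge c$, $p^{-1}(I+\sigma)\ge cG^2$ and $\|p^{-1}q_jv\|\le C\|Gv\|$. Consequently
$$
\operatorname{Re}(T(\zeta)v,v)\ge c\|Gv\|^2-C\tau\|v\|\|Gv\|>0\qquad(|\zeta|\ge1,\ \tau\le\tau_0).
$$
In particular $\zeta=-1$ is not an eigenvalue.

With $z=(\zeta-1)/(\zeta+1)$, equation (6.1) becomes $\det(zT+\frac12\tau H)=0$ in the half-plane $\operatorname{Re}z\ge0$. Deform $T$ linearly to $I$, which keeps its real part positive. During the deformation there is no zero at large $z$ and none on $i\mathbb R\setminus\{0\}$. The zero at the origin has the constant order $\dim\ker H$, because the compression of $T$ to $\ker H$ is invertible.

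The number of zeros with $\operatorname{Re}z>0$ therefore equals the number of negative eigenvalues of $H$. The point $z=1$, which corresponds to $\zeta=\infty$, is not a zero, since there $T+\frac12\tau H=p^{-1}$.

Thus all eigenvalues satisfy $|\zeta|<1$ if $H$ is positive definite, and some eigenvalue satisfies $|\zeta|>1$ if $H$ has a negative eigenvalue. The principle of linearized stability completes the proof. ∎

## Appendix A

We prove Proposition 5.1 for Gauss–Lobatto elements of degree $r\ge3$.

*Notation.* Map an element onto $[-1,1]$, with nodes $y_0<\dots<y_r$. Identify nodal vectors with polynomials of degree at most $r$ through the interpolation operator $\Pi$. Put $\operatorname{av}F=\frac12\int_{-1}^1F$. Let $\langle F\rangle$ be its Gauss–Lobatto approximation, and let $\|F\|^2=\langle|F|^2\rangle$. The weights of this rule are at least $1/(r(r+1))$. The Legendre polynomials $P_0,\dots,P_r$ are orthogonal for the rule, and $\langle P_r^2\rangle=1/r$. Let $l_n$ be the leading coefficient of $P_n$.

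Write $E_t=e^{ity}$. On $V_t=\{v:v(1)=e^{2it}v(-1)\}$, the operator $A$ is defined by $\langle(Av)z\rangle=\operatorname{av}(v'z')$ for $z\in V_{-t}$. For $0<k\le\pi/2$ put
$$
k'=\pi-k,\qquad p=2k/\pi,\qquad\rho(k)=\Gamma(2k)-\mathbf 1 .
$$
Equation (5.2) becomes
$$
E_k\rho(k)=D_k+A^{-1}(E_ks(k)), \tag{A.1}
$$
where $D_t=t^2A^{-1}E_t-E_t$ and $s(k)=2(1+\rho)^{*3}(k)-k^2$.

The constant $\Theta$ is a nonzero multiple of
$$
\Theta'=\mathbb E\Big\langle E_\pi\prod_{n=1}^4(1+\rho(k_n))\Big\rangle ,
$$
where the $p_n=2k_n/\pi$ are uniformly distributed on $\{\sum p_n=2\}\cap[0,1]^4$. The density of $p_1$ is $\frac34(1+2p-2p^2)$, and that of $(p_1,p_2)$ is at most $\frac32(2-p_1-p_2)$. We compare $\Theta'$ with $q=\langle E_\pi\rangle$, and we write $\beta(k)=\langle E_\pi\rho(k)\rangle$.

*Step 1: the inverse of $A$.* Let $v=\sum v_nP_n\in V_{\pm k}$. Then $\operatorname{av}|v'|^2\ge k^2\operatorname{av}|v|^2$ and $\operatorname{av}|v'|^2\ge(2r-1)|v_r|^2$. Also $\|v\|^2=\operatorname{av}|v|^2+\frac{r+1}{r(2r+1)}|v_r|^2$. Hence
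$$
\|A^{-1}\|\le\frac1{k^2}+\frac{r+1}{r(4r^2-1)}\le\frac{1.1}{k^2}\quad\text{on }V_k\text{ and on }V_{k'}=V_{-k}. \tag{A.2}
$$

*Step 2: the quadrature error.* For a polynomial $v$ of degree at most $r$, put $Q_t(v)=\langle E_tv\rangle-\operatorname{av}(E_tv)$. Let $[F]$ be the divided difference of $F$ over all nodes, and put
$$
\kappa=\langle y^{2r}\rangle-\operatorname{av}y^{2r}=\frac{r+1}{r(2r+1)l_r^2}.
$$
The polynomial $\varpi=\prod_j(y-y_j)$ is a multiple of the $(r-1)$st derivative of $(1-y^2)^r$, and $\operatorname{av}(\varpi y^{r-1})=-\kappa$. Moreover,
$$
\frac d{d\alpha}\operatorname{av}\big(E_\alpha\Pi(E_{t-\alpha}v)\big)=i\operatorname{av}(E_\alpha\varpi)\,[E_{t-\alpha}v].
$$
Integrating over $0\le\alpha\le t$ gives
$$
Q_t(v)=\kappa i^r\int_0^t\frac{\alpha^{r-1}}{(r-1)!}\chi_1(\alpha)\,[E_{t-\alpha}v]\,d\alpha . \tag{A.3}
$$
Here $\chi_1$ is the characteristic function of the probability density proportional to $(1-y^2)^r$. Its variance is $\sigma_1^2=1/(2r+3)$. Since $[F]=rl_r\langle FP_r\rangle$, we have $|[F]|\le\sqrt r\,l_r\|F\|$. Therefore
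$$
|Q_t(v)|\le\nu(t)\|v\|,\qquad\nu(t)=\kappa\sqrt r\,l_r\frac{t^r}{r!}=\frac{r+1}{\sqrt r(2r+1)}\,\frac{t^r}{(2r-1)!!}. \tag{A.4}
$$

Let $g\in V_{-t}$ and $v=A^{-1}g$. Integration by parts and the exactness of the rule show that $v''=-g$ at the interior nodes, and that
$$
\langle D_tg\rangle=Q_t(v'')+t^2Q_t(v). \tag{A.5}
$$
Since $\deg v''\le r-2$, subtracting from $E_\alpha$ its linear interpolant at $\pm1$ does not change $[E_\alpha v'']$. Hence
$$
[E_\alpha v'']=-\big[(y^2-1)\,E_\alpha[-1,1,y]\,g\big], \tag{A.6}
$$
where $E_\alpha[-1,1,y]$ is a second divided difference, bounded by $\alpha^2/2$.

*Step 3: the nonlinear terms.* Suppose that $\|D_k\|\le Bp^n$ with $n\ge4$. As long as $|\rho|\le\frac18$ at the nodes,
$$
\|s(k)\|\le7.6\int_0^k(k-t)\|\rho(t)\|\,dt .
$$
Insert this into (A.1), use (A.2), and iterate starting from $\rho=O(k^2)$. The result is
$$
\|\rho(k)\|\le B'p^n,\qquad B'=B\Big(1-\frac{8.36}{(n+1)(n+2)}\Big)^{-1}. \tag{A.7}
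$$
If (A.7) implies $|\rho|<\frac18$ at the nodes, then by continuity it holds on all of $(0,\pi/2]$. Expanding the product in $\Theta'$ then gives
$$
|\Theta'-q-4\mathbb E\beta(k_1)|\le7.6B'^2\,\mathbb E(p_1p_2)^n\le\frac{22.8\,B'^2}{(n+1)^2(n+2)}. \tag{A.8}
$$

*Step 4: the case $r=3$.* The nodes are $\pm1,\pm1/\sqrt5$, and $\kappa=16/525$. We have
$$
q=-\tfrac16+\tfrac56\cos(\pi/\sqrt5)<-0.029 .
$$
Each of $1$, $y$, $y^2-\frac13$, $y^3-\frac35y$ is a convex combination of products of distinct factors $y-y_j$, all of the same degree. Hence $|[E_\alpha P_n]|\le l_n\alpha^{3-n}/(3-n)!$, and (A.3) gives $|Q_k(P_n)|\le\kappa l_nk^{6-n}/(6-n)!$. By (A.5),
$$
|\langle D_kg\rangle|\le\kappa k^5\Big(\frac{13}{24}|v_3|+\frac k{15}|v_2|+\frac{k^2}{120}|v_1|+\frac{k^3}{720}|v_0|\Big).
$$
The interior equations $v''=-g$ give $7.5|v_2|^2+37.5|v_3|^2\le\|g\|^2$. By (A.2), $|v_0|^2+\frac13|v_1|^2\le(1.1/k^2)^2\|g\|^2$. The Cauchy–Schwarz inequality bounds the bracket by $(0.0964+0.0161)\|g\|$, so $\|D_k\|\le0.033p^5$.

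Thus (A.7) holds with $n=5$ and $B'=0.042$. Since $\rho$ is periodic, the two endpoints carry the joint weight $\frac16$, and $|\rho|\le\sqrt6\,B'<\frac18$. Using $\mathbb Ep_1^5=17/112$ and (A.8), we get
$$
|\Theta'-q|\le0.0255+0.0002<|q| .
$$

*Step 5: the case $r\ge4$.* For $t\in\{k,k'\}$, formulas (A.2)–(A.6) give
$$
\|D_t\|\le t^2\nu(t)\Big(\frac1{(r+1)(r+2)}+\frac{1.1}{k^2}\Big)\le1.19\frac{t^2}{k^2}\nu(t).
$$
Step 3, with $n=r$, gives
$$
\|\rho(k)\|\le1.65\,\nu(k),\qquad\|s(k)\|\le0.42\,k^2\nu(k).
$$
It applies because $1.65\sqrt{r(r+1)}\,\nu(\pi/2)$ decreases in $r$ and is below $0.12$ at $r=4$. Put
$$
\bar q=\frac{\kappa\pi^{2r}}{(2r)!},\qquad b_n(k)=\frac{\kappa\,k^{2r-n}k'^n}{(2r-n)!\,n!}.
$$
Then $\nu(k)\nu(k')=\frac{r+1}{2r+1}b_r(k)\le\frac59b_r(k)$, and $b_r(\pi/2)\le\frac{70}{256}\bar q$. So the right side of (A.8) is at most $0.07\bar q$.

*The main term.* The Hermite–Genocchi formula gives $[E_\alpha]=(i\alpha)^r\chi_2(\alpha)/r!$. Here $\chi_2$ is the characteristic function of a symmetric law with variance
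$$
\sigma_2^2=\frac{\sum_jy_j^2}{(r+1)(r+2)}=\frac r{(2r-1)(r+2)}\ge\sigma_1^2 .
$$
Thus
$$
\chi_1(\alpha)\chi_2(\pi-\alpha)\ge1-\tfrac12\big(\alpha^2\sigma_1^2+(\pi-\alpha)^2\sigma_2^2\big). \tag{A.9}
$$
Since $\operatorname{av}E_\pi=0$, we have $q=Q_\pi(1)$. Inserting (A.9) into (A.3) gives
$$
(-1)^rq\ge\Big(1-\frac{\pi^2r}{2(2r-1)(2r+3)}\Big)\bar q\ge0.74\,\bar q .
$$

*The linear term.* Fubini's theorem and the density of $p_1$ give
$$
4\mathbb E\beta(k_1)=\frac{24}{\pi^3}\int_0^{\pi/2}\Big(k'^2\beta(k)-6\int_0^k(k-t)\beta(t)\,dt\Big)dk . \tag{A.10}
$$
Pair (A.1) with $E_{k'}$, and put $v=A^{-1}E_{k'}=k'^{-2}(\Pi E_{k'}+D_{k'})$. By (A.5), the integrand in (A.10) equals $I_1+I_2$, where
$$
I_1=k'^2Q_k(v'')+k^2Q_k(\Pi E_{k'}),
$$
$$
I_2=k^2Q_k(D_{k'})+\langle E_ks(k)D_{k'}\rangle+\Big\langle E_\pi\Big(s(k)-6\int_0^k(k-t)\rho(t)\,dt\Big)\Big\rangle .
$$

We first show that $I_1$ has a favourable sign. By (A.3) and (A.9),
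$$
(-1)^rQ_k(\Pi E_{k'})\ge\big(1-\tfrac12\pi^2\sigma_2^2\big)\sum_{n\le r}b_n .
$$
With $g=E_{k'}$, the right side of (A.6) is a divided difference over the interior nodes. By Leibniz's rule, its modulus is at most $\sum_{n\le r-2}\alpha^{r-n}k'^n/((r-n)!\,n!)$. Therefore
$$
k'^2|Q_k(v'')|\le k'^2\sum_{n\le r-2}b_n\le\frac{r(r-1)}{(r+1)(r+2)}\,k^2\sum_{n\le r}b_n .
$$
The last fraction is at most $1-\frac12\pi^2\sigma_2^2$, because $\frac{\pi^2r}{2(2r-1)}<3<\frac{4r+2}{r+1}$. Hence $(-1)^r\operatorname{Re}I_1\ge0$.

The first two terms of $I_2$ are together bounded by $1.42\cdot1.19\,k'^2\nu(k)\nu(k')$. The third is bounded by
$$
6.25\cdot1.65^2\,\frac{r!^2}{(2r+2)!}\,k^2\nu(k)^2\le0.003\,k'^2\nu(k)\nu(k').
$$
So $|I_2|\le1.7\cdot\frac59k'^2b_r(k)$. The Beta$(r+1,r+1)$ law is symmetric about $\frac12$ with variance $1/(4(2r+3))$, and therefore
$$
\frac{24}{\pi^3}\int_0^{\pi/2}k'^2b_r\,dk\le\frac3{2r+1}\Big(1+\frac1{\sqrt{2r+3}}\Big)^2\bar q\le0.565\,\bar q .
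$$
Thus $I_2$ contributes at most $0.54\bar q$ to (A.10). Altogether,
$$
(-1)^r\operatorname{Re}\Theta'\ge(0.74-0.54-0.07)\,\bar q>0 .\qquad∎
$$
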